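\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ddbar}{\del\delbar}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of Koike's theorem]
{A short proof of Koike's theorem on the complement of a semipositive hypersurface with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a connected smooth hypersurface of a compact K\"ahler manifold, with topologically trivial normal bundle and semipositive line bundle. Koike proved that either $Y$ is a fiber of a fibration or Hartogs type extension holds on its complement. We give a short proof, whose main step is to multiply the curvature form by a cut-off function.
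\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a non-singular hypersurface of a complex manifold $X$. We write $[Y]$ for the line bundle of the divisor $Y$ and $N_{Y/X}=[Y]|_Y$ for the normal bundle. The bundle $[Y]$ is called {\it $C^r$-semipositive} if it carries a Hermitian metric $h$ of class $C^r$ whose curvature satisfies $\I\Theta_h\geq 0$. A {\it fibration} is a proper holomorphic surjection with connected fibers.

The purpose of this paper is to give a short proof of the following theorem.

\begin{theorem}[Koike {\cite[Theorem 1.1]{K1}}]\label{thm:main}
Let $X$ be a compact connected K\"ahler manifold and $Y\subset X$ a connected non-singular hypersurface. Suppose that $N_{Y/X}$ is topologically trivial and that $[Y]$ is $C^\infty$-semipositive. \\
$(i)$ If $N_{Y/X}^m$ is holomorphically trivial for some $m\geq 1$, then $Y$ is, as a set, a fiber of a fibration of $X$ over a compact Riemann surface. \\
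$(ii)$ If there is no such $m$, then for every connected open neighborhood $V$ of $Y$, every holomorphic function on $V\setminus Y$ is constant. In particular, it extends holomorphically to $X\setminus Y$.
\end{theorem}

The connectedness of $V$ is implicit in \cite{K1} and explicit in \cite[Theorem 1.4]{K3}. Without it, locally constant functions need not extend. Koike also obtained $(i)$ for metrics of class $C^r$ with $r\geq\max\{3,2m\}$. Our argument gives both $(i)$ and $(ii)$ for metrics of class $C^2$ (Remark \ref{rmk:C2}).

We deduce Theorem \ref{thm:main} from the next result, which is also due to Koike \cite[Corollary 1.5]{K2} and which we prove directly.

\begin{theorem}\label{thm:flat}
Under the assumptions of Theorem \ref{thm:main}, with $\dim X\geq 2$, the bundle $[Y]$ has a smooth Hermitian metric whose curvature vanishes on a neighborhood of $Y$.
\end{theorem}

The idea is as follows. Let $\theta\geq 0$ be the curvature of the given metric and $u$ the squared norm of the canonical section of $[Y]$. Stokes' theorem gives $\theta^2=0$ and $du\wedge\theta=0$. Hence $\rho(u)\theta$ is closed for every smooth function $\rho$. By the Hodge index theorem, it is again a curvature form of $[Y]$ as soon as it has the same degree as $\theta$. It remains to take $\rho=0$ near $0$.

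Let us compare this with the earlier proofs. In \cite{K1}, part $(i)$ rests on an induction on jets, which shows that the Ueda classes \cite{U} vanish, and on a fibration theorem of Neeman \cite{N}. Part $(ii)$ uses an extension theorem of Ohsawa \cite{O}, the Monge--Amp\`ere foliation, and P\'erez-Marco's theory of non-linearizable germs \cite{P}. Theorem \ref{thm:flat}, whose prototype is in Brunella's work \cite{B}, was obtained in \cite{K2} from \cite[Theorem 1.4]{K1} and a further study of the foliation. The closest work is \cite{K3}, where both theorems are extended to effective divisors by pluripotential methods. There the level sets of $u$ near $Y$ are shown to be Levi-flat, and the proof passes through an alternative between flatness and the existence of families of compact hypersurfaces near $Y$ \cite[Theorem 1.3]{K3}. Our proof needs no Ueda theory, no foliation or dynamics, and no analysis of level sets or of nearby hypersurfaces. Its only inputs are the textbook results recalled in \S\ref{section:standard}. It does use that $X$ is compact K\"ahler, so it does not recover the results of \cite{K1,K3} on more general ambient manifolds.

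Several ingredients have precedents. Pointwise identities such as $\theta^2=0$ and $du\wedge\theta=0$ appear in \cite[\S 2.1, \S 3.1]{K2}. Localizing a positive current on the levels of a plurisubharmonic function is a device from Sibony's theory of Levi currents \cite[\S 4]{S} (see also \cite{BM}). The Hodge index theorem is a standard tool for comparing the classes of currents invariant under a foliation (see \cite{T}, for example). What appears to be new is the use of these ideas to write down the flat metric at once. In \S\ref{section:i} we use the classical construction of meromorphic functions from the finiteness of $H^1(X,\cO_X)$, as in \cite[\S 14]{F}. The fact that flatness implies $(ii)$ is known \cite[\S 5.2]{K1}; we prove it by one more application of Stokes' theorem.

In \S 2 we fix notation and recall the tools. Theorem \ref{thm:flat} is proved in \S 3 and Theorem \ref{thm:main} in \S 4.

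\section{Preliminary}

If $\dim X=1$, then $Y$ is a point, we are in case $(i)$, and the identity map is the required fibration. From now on, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n\geq 2$, and $s$ is a holomorphic section of $[Y]$ with divisor $Y$.

\subsection{Standard results}\label{section:standard}

We use the Hodge index theorem in the following form.

\begin{theorem}[{\cite[Theorem 6.32 and Proposition 6.17]{V}}]\label{thm:hodge}
Let $\gamma$ be a smooth closed real $(1,1)$-form on $X$ such that
\[
\int_X\gamma\wedge\omega^{n-1}=0\qquad\text{and}\qquad\int_X\gamma^2\wedge\omega^{n-2}=0.
\]
Then $\gamma=\I\ddbar v$ for a smooth real function $v$.
\end{theorem}

Indeed, the first condition says that the class of $\gamma$ is primitive. The second integral is a negative definite quadratic form on real primitive $(1,1)$-classes. So the class is zero, and the $\ddbar$-lemma applies.

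We also use that $\dim H^1(X,\cO_X)<\infty$, and the Stein factorization: a non-constant holomorphic map $X\to\mathbb{P}^1$ is the composition of a fibration $X\to B$ over a compact Riemann surface and a finite map $B\to\mathbb{P}^1$. For both, see \cite[Chapter 10]{GR}.

\subsection{A lemma from linear algebra}

\begin{lemma}\label{lem:linear}
Let $\theta$ be a semipositive $(1,1)$-form and $a$ a $(1,0)$-form, both continuous on an open set $\Omega\subset X$. \\
$(i)$ If $\int_\Omega\theta^2\wedge\omega^{n-2}=0$, then $\theta^2=0$. \\
$(ii)$ If $\int_\Omega\I\,a\wedge\overline{a}\wedge\theta\wedge\omega^{n-2}=0$, then $a\wedge\theta=0$.
\end{lemma}

\begin{proof}
At a given point, write $\omega=\I\sum dz_j\wedge d\overline{z}_j$, $\theta=\I\sum\lambda_j\,dz_j\wedge d\overline{z}_j$ with $\lambda_j\geq0$, and $a=\sum a_k\,dz_k$. Up to the factor $\omega^n/(n(n-1))$, the two integrands are
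\[
\sum_{j\neq k}\lambda_j\lambda_k\qquad\text{and}\qquad\sum_{j\neq k}\lambda_j|a_k|^2 .
\]
All terms are non-negative. Thus, for all $j\neq k$, we get $\lambda_j\lambda_k=0$ in case $(i)$ and $\lambda_ja_k=0$ in case $(ii)$. These are the asserted equalities.
\end{proof}

\section{Proof of Theorem \ref{thm:flat}}\label{section:flat}

Let $h$ be a smooth metric on $[Y]$ with $\theta\coloneqq\I\Theta_h\geq0$, and put $u\coloneqq|s|_h^2$. The function $u$ is smooth on $X$ and vanishes exactly on $Y$. The class of $\theta/2\pi$ is Poincar\'e dual to $Y$, and $\theta|_Y$ is exact because $N_{Y/X}$ is topologically trivial. Therefore
\begin{equation}\label{eq:degrees}
\begin{aligned}
\int_X\theta\wedge\omega^{n-1}&=2\pi\int_Y\omega^{n-1}>0,\\
\int_X\theta^2\wedge\omega^{n-2}&=2\pi\int_Y\theta\wedge\omega^{n-2}=0.
\end{aligned}
\end{equation}
By Lemma \ref{lem:linear} $(i)$, we have $\theta^2=0$.

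From $\theta=-\I\ddbar\log u$ we obtain
\[
\I\ddbar(u^2)=4\I\,\del u\wedge\delbar u-2u^2\theta
\]
on $X\setminus Y$, and hence on $X$ by continuity. Multiply this by the closed form $\theta\wedge\omega^{n-2}$ and integrate. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
2\int_X\I\,\del u\wedge\delbar u\wedge\theta\wedge\omega^{n-2}=\int_Xu^2\,\theta^2\wedge\omega^{n-2}.
\end{equation}
The right-hand side is zero, so $\del u\wedge\theta=0$ by Lemma \ref{lem:linear} $(ii)$. Adding the complex conjugate, we get $du\wedge\theta=0$.

By (\ref{eq:degrees}), $\theta$ is non-zero at some point $p\in X\setminus Y$. Take a smooth function $\rho\geq0$ on $\mathbb{R}$ which vanishes near $0$ and is positive at $u(p)$. After multiplying $\rho$ by a positive constant, we have
\[
\int_X\rho(u)\,\theta\wedge\omega^{n-1}=\int_X\theta\wedge\omega^{n-1}.
\]
The real $(1,1)$-form $\gamma\coloneqq(\rho(u)-1)\,\theta$ then satisfies
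\[
d\gamma=\rho'(u)\,du\wedge\theta=0,\qquad \int_X\gamma\wedge\omega^{n-1}=0,\qquad\gamma^2=0.
\]
By Theorem \ref{thm:hodge}, $\gamma=\I\ddbar v$ for a smooth real function $v$. The metric $he^{-v}$ has curvature $\theta+\gamma=\rho(u)\,\theta$, which vanishes near $Y$.
\qed

\begin{remark}
The smoothness of $Y$ played no role. The same proof applies to any effective divisor $D\neq0$ with $[D]$ semipositive and $c_1([D])^2=0$. It thus also gives the implication $(i)\Rightarrow(ii)$ of \cite[Theorem 1.1]{K3}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{section:main}

By Theorem \ref{thm:flat}, we may fix a smooth metric $h_0$ on $[Y]$ which is flat near $Y$. Its local weights there are pluriharmonic, hence locally real parts of holomorphic functions. So $Y$ is covered by finitely many open sets $V_j\subset X$ on which $[Y]$ has a holomorphic frame $e_j$ of norm $1$. Write $s=w_je_j$. Since $w_j$ is a local defining function of $Y$, we may choose the $V_j$ to be polydiscs centered on $Y$ in coordinates $(z_j,w_j)\in\mathbb{C}^{n-1}\times\mathbb{C}$. Put $U_j\coloneqq V_j\cap Y$. On $V_j\cap V_k$ we have
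\[
e_k=t_{jk}e_j,\qquad w_j=t_{jk}w_k,
\]
where $t_{jk}$ is holomorphic of modulus $1$, and therefore locally constant.

\subsection{Proof of Theorem \ref{thm:main} $(i)$}\label{section:i}

Take a nowhere vanishing holomorphic section of $N_{Y/X}^m$ and write it as $c_je_j^m$ on $U_j$. Its norm $|c_j|$ attains a maximum on the compact connected manifold $Y$, so each $c_j$ is constant by the maximum principle. As $c_j=t_{jk}^mc_k$, the functions $w_j^m/c_j$ and $w_k^m/c_k$ agree near every point of $U_j\cap U_k$. Hence they glue, on a small open neighborhood $W$ of $Y$, to a holomorphic function $g$ with zero set $Y$.

Consider the Mayer--Vietoris exact sequence
\[
\cO(X\setminus Y)\oplus\cO(W)\longrightarrow\cO(W\setminus Y)\longrightarrow H^1(X,\cO_X).
\]
The last space is finite dimensional, so the images of $g^{-1},g^{-2},\dots$ in it are linearly dependent. Thus there are a non-constant polynomial $P$ and functions $F\in\cO(X\setminus Y)$ and $G\in\cO(W)$ such that
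\[
F=P(1/g)+G\qquad\text{on } W\setminus Y.
\]
It follows that $|F|\to\infty$ along $Y$. So $F$ extends to a holomorphic map $X\to\mathbb{P}^1$ with $F^{-1}(\infty)=Y$. Let $f\colon X\to B$ be the fibration in its Stein factorization. Then $Y$ is a finite disjoint union of fibers of $f$. Being connected, it is a single fiber.
\qed

\subsection{Proof of Theorem \ref{thm:main} $(ii)$}

Let $f$ be holomorphic on $V\setminus Y$. Put $u_0\coloneqq|s|_{h_0}^2$, which equals $|w_j|^2$ on $V_j$. Choose $\ve>0$ such that $\{u_0\leq\ve\}\subset V\cap\bigcup_jV_j$. For a smooth function $\chi\geq0$ with compact support in $(0,\ve)$, the closed forms
\[
\chi(|w_j|^2)\,\I\,dw_j\wedge d\overline{w}_j
\]
agree on overlaps. Extended by zero, they define a smooth closed semipositive form $\eta$ with compact support in $V\setminus Y$. By Stokes' theorem,
\[
\int_{V\setminus Y}\I\,df\wedge d\overline{f}\wedge\eta\wedge\omega^{n-2}
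=\int_{V\setminus Y}\I\ddbar|f|^2\wedge\eta\wedge\omega^{n-2}=0.
\]
Lemma \ref{lem:linear} $(ii)$ gives $df\wedge\eta=0$. Since $\chi$ is arbitrary, $df\wedge dw_j=0$ on $V_j\cap\{0<|w_j|^2<\ve\}$. On this set $f$ therefore depends only on $w_j$, and has a Laurent expansion
\[
f=\sum_{\nu\in\mathbb{Z}}c_{j,\nu}\,w_j^\nu,\qquad c_{j,\nu}\in\mathbb{C}.
\]
Comparing two expansions near a point of $U_j\cap U_k$ gives $c_{k,\nu}=t_{jk}^\nu c_{j,\nu}$. So the local sections $c_{j,\nu}e_j^{-\nu}$ define a holomorphic section of $N_{Y/X}^{-\nu}$. Its norm is locally constant, hence constant on $Y$. For $\nu\neq0$ this bundle is not holomorphically trivial, so the section is zero. Thus $f$ is constant on a non-empty open subset of $V\setminus Y$. As $V$ is connected, so is $V\setminus Y$, and $f$ is constant.
\qed

\begin{remark}\label{rmk:C2}
Theorems \ref{thm:main} and \ref{thm:flat} remain true when the semipositive metric $h$ is only of class $C^2$. The identities (\ref{eq:degrees}), (\ref{eq:stokes}) and $d\gamma=\rho'(u)\,du\wedge\theta$ hold for every smooth metric, whatever the sign of its curvature. By $C^2$-approximation they hold for $h$, the last one in the sense of currents. So \S\ref{section:flat} produces a continuous closed form $\gamma$ with $\int_X\gamma\wedge\omega^{n-1}=0$ and $\gamma^2=0$.

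The heat regularizations $e^{-t\Delta}\gamma$ are smooth closed real $(1,1)$-forms in the class of $\gamma$, and they converge uniformly to $\gamma$ as $t\to0$. Their two integrals in Theorem \ref{thm:hodge} are independent of $t$, and hence zero. So the class of $\gamma$ vanishes, and the $\ddbar$-lemma for currents gives $\gamma=\I\ddbar v$ with $v$ a real distribution. If $\varphi$ is a local weight of $h$, then near $Y$ the distribution $\varphi+v$ is pluriharmonic, and thus smooth. Hence $he^{-v}$ is a smooth flat metric near $Y$. After shrinking the neighborhood, we extend it to a smooth metric $h_0$ on $[Y]$ by a partition of unity. This is all that \S\ref{section:main} requires.
\end{remark}

\end{document}
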